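\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\jr}{\la r\ra}
\newcommand{\jv}{\la v\ra}
\newcommand{\jt}{\la\tau\ra}
\newcommand{\eps}{\epsilon}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
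\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp pointwise decay for waves on long-range nonstationary spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming weak local energy decay, we find the optimal decay rate and the leading late-time term for linear waves on $\R^{1+n}$, $n\ge3$. The metric may approach the Minkowski metric at any rate $r^{-\kappa}$, $\kappa>0$. It may also carry outgoing radiation, and it need not settle down or vary slowly in time. In odd dimensions the long-range part of the operator produces a tail of size $t^{-(n-1)-\kappa}$. The radiative part produces a second tail, whose rate along null infinity is the one obtained by Looi in three dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Looi \cite{L} showed how the pointwise decay of a wave follows from weak local energy decay and from the fall-off of the coefficients. His theorem concerns three space dimensions, metrics within $O(r^{-1-\sigma})$ of the Minkowski metric $m$ up to a spherically symmetric angular term, and coefficients that are regular under the scaling vector field. We allow a metric with any power fall-off, in any dimension $n\ge3$, make no scaling hypothesis, and identify the leading term of the solution.

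Write
\[
d=\frac{n-1}2,\qquad r=|x|,\qquad u=t-r,\qquad v=t+r,\qquad \Box=-\pa_t^2+\Delta,
\]
and let $\pa$ denote all Cartesian derivatives, including $\pa_t$. We study
\begin{equation}\label{eq}
P\phi=0,\qquad (\phi,\pa_t\phi)|_{t=0}\in\mathcal S(\R^n)\times\mathcal S(\R^n),
\end{equation}
where $P=P_0+P_1$ and
\[
P_0=g^{\alpha\beta}\pa_\alpha\pa_\beta+b^\alpha\pa_\alpha+V_0,\qquad
P_1=\pa_\alpha h^{\alpha\beta}\pa_\beta+g^\omega\Delta_\omega+\pa_\alpha A^\alpha+B^\alpha\pa_\alpha+V .
\]
The coefficients are real and smooth on $\R^{1+n}$, the principal symbol of $P$ is Lorentzian, and the level sets of $t$ are spacelike. For smooth $F$ supported in $\{t\ge0\}$, let $GF$ be the solution of $P\phi=F$ supported in $\{t\geq0\}$.

With $R$ dyadic and $\mathcal U_R=\{t\ge0,\ R\le\jr\le2R\}$, the local energy norms are
\[
\|\phi\|_{LE^1}=\sup_R R^{-1/2}\big\||\pa\phi|+\jr^{-1}|\phi|\big\|_{L^2(\mathcal U_R)},\qquad
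\|F\|_{LE^*}=\sum_RR^{1/2}\|F\|_{L^2(\mathcal U_R)}.
\]

\begin{definition}[Weak local energy decay]\label{d:led}
We assume that for each $k$ there is $k'$ such that
\begin{equation}\label{led}
\|\pa^{\le k}GF\|_{LE^1}\ls\|\pa^{\le k'}F\|_{LE^*}
\end{equation}
for all $F\in C_c^\infty$ supported in $\{t\ge0\}$.
\end{definition}

\begin{definition}[The long-range part]\label{d:lr}
We assume that for some $\kappa>0$ and all $J$,
\begin{equation}\label{lr}
|\pa^J(g-m)|+\jr|\pa^Jb|+\jr^2|\pa^JV_0|\ls\jr^{-\kappa-|J|}.
\end{equation}
\end{definition}

When $\kappa\le1$ the light cones of $g$ may drift away from the flat ones, so $u$ has to be replaced by an optical function.

\begin{definition}[Vector fields and the classes $S^Y$]\label{d:Y}
Fix $R_0$ large, depending on $P_0$. Let $\tau$ label the outgoing $g$-null hypersurface through the sphere $\{t=\tau+R_0,\ r=R_0\}$. In Section \ref{s:nf} we construct $\tau$ and modify it in $\{r\le2R_0\}$, so that $(\tau,x)$ are global coordinates and
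$\tau=u+O(\jr^{1-\min(\kappa,1/2)})$.
Let $\pa_\tau,\nabla_1,\dots,\nabla_n$ be the coordinate vector fields, and put
\[
Y=(\pa_\tau,\jr\nabla_1,\dots,\jr\nabla_n),\qquad
\Delta_\omega=\sum_{i<j}(x^i\nabla_j-x^j\nabla_i)^2 .
\]
We write $f\in S^Y(w)$ if $|Y^Jf|\ls_Jw$ for all $J$.
\end{definition}

If $g=m$, then for large $r$ we have $\tau=u$, and $Y$ is equivalent to the family consisting of $\pa$, the rotations $\Omega$ and $r(\pa_t+\pa_r)$.

\begin{definition}[The radiative part]\label{d:rad}
We assume that for some $\sigma,\sigma',\delta,\delta'>0$,
\begin{equation}\tag{H1}\label{H1}
\begin{gathered}
h,A,B\in S^Y(\jr^{-1-\sigma}),\qquad \pa_tA\in S^Y(\jr^{-2-\sigma'}),\qquad \pa_tB\in S^Y(\jr^{-2-\sigma}),\\
V\in S^Y(\jr^{-2-\delta}),\qquad g^\omega\in S^Y(\jr^{-2-\delta'}),
\end{gathered}
\end{equation}
and we set $\beta=\min(\sigma,\delta,\delta')$. If moreover
\begin{equation}\tag{H2}\label{H2}
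\pa_th,\ A,\ B\in S^Y(\jr^{-2-\sigma}),\qquad \pa_tB\in S^Y(\jr^{-3-\sigma}),
\end{equation}
we set instead $\beta=\min(1+\sigma,\delta,\delta')$.
\end{definition}

One may take $\beta$ arbitrarily large if $P_1=0$, and $\kappa$ arbitrarily large if $P_0=\Box$. Let $E_0$ be the forward fundamental solution of $\Box$, and let $Ef=E_0*f$.

\begin{theorem}[Main theorem]\label{main}
Let $n\ge3$, let $P$ satisfy Definitions \ref{d:led}, \ref{d:lr} and \ref{d:rad}, and let $\phi$ solve \eqref{eq}. Put
\[
\eta_*=\begin{cases}\min(d+\kappa,\,1+\beta),& n\text{ odd},\\ \min(d,\,1+\beta),& n\text{ even}.\end{cases}
\]
If $n$ is even, suppose that $1+\beta\ne d$.
\begin{enumerate}
\item For all $J$ and all $t\ge0$,
\begin{equation}\label{upper}
|Y^J\phi|\ls\jv^{-d}\jt^{-\eta_*}.
\end{equation}
\item There are $\nu>0$ and $\fp\in1+S^Y(\jr^{-\nu})$, independent of $\phi$, with $P\fp=0$ in $\{t\ge\jr\}$ and with the following property. Let $\Gamma$ be the solution of $\Box\Gamma=0$ in $\{t>r\}$ given by \eqref{Gamma}. Then for $r\le t/2$, $t$ large, and all $J$,
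\begin{equation}\label{asym}
|Y^J(\phi-\fp\,\Gamma)|\ls t^{-d-\eta_*-\nu},\qquad |\pa^J\Gamma|\ls t^{-d-\eta_*-|J|}.
\end{equation}
\end{enumerate}
If $n$ is even and $1+\beta=d$, then \eqref{upper} holds with any smaller exponent in place of $\eta_*$.
\end{theorem}

For example, if $n$ is odd and $P_1=0$, then $\Gamma$ is a constant multiple of $E(\Box-P_0)E_0$.

\begin{theorem}[Optimality]\label{sharp}
In each of the following cases there are an operator $P$ as in Theorem \ref{main} and a solution with $C_c^\infty$ data such that $\limsup_{t\to\infty}t^{d+\eta_*}|\phi(t,0)|>0$.
\begin{enumerate}
\item $n$ is odd, $\kappa>0$ is arbitrary, $P_1=0$ and $b=V_0=0$, so that $\eta_*=d+\kappa$.
\item $\beta>0$ is arbitrary (with $1+\beta<d$ if $n$ is even) and $P_0=\Box$, so that $\eta_*=1+\beta$. Here $P_1$ can be taken to consist of $V$ alone, or of $h$ alone under \eqref{H1}, or, if $\beta>1$, of $h$ alone under \eqref{H2}.
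\end{enumerate}
\end{theorem}

In even dimensions the remaining rate $\eta_*=d$ is attained by $P=\Box$.

\begin{remark}[Comparison with \cite{L}]\
\begin{itemize}
\item For $n=3$ and $P_0=\Box$, the exponent in \eqref{upper} is that of \cite{L}, with \eqref{H1} and \eqref{H2} corresponding to the two parts of the main theorem there.
\item For $n=3$ and $P_1=0$ we get $|\phi|\ls\jv^{-1}\jt^{-1-\kappa}$. With $\kappa=1+\sigma$, this extends the second bound of \cite{L} from $\sigma>0$ to the whole range $\sigma>-1$, for coefficients obeying \eqref{lr}.
\item The hypotheses of \cite{L} use the family $(\pa,\Omega,t\pa_t+r\pa_r)$, which forces time derivatives of the coefficients to be $O(1/t)$ for bounded $x$. Here they need only be bounded. We also drop the spherical symmetry of $g^\omega$ and the hypothesis on $\pa_t^2h$.
\item Theorem \ref{main} does not formally contain the theorem of \cite{L}. We use regularity under $r(\pa_t+\pa_r)$ where \cite{L} uses regularity under scaling, and neither implies the other. We do not count the derivatives or weights needed on the data. We claim no extra decay for $\pa_t\phi$, since by \eqref{asym} it contains the term $\Gamma\,\pa_t\fp$.
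\item We do not address optimality in $\delta'$, and we do not treat horizons or obstacles.
\end{itemize}
\end{remark}

\subsection{Local energy decay estimates}
For small asymptotically flat perturbations of $\Box$, including long-range and time-dependent ones, local energy decay is proved in \cite{MS,MT}. Large nontrapping perturbations are analysed in \cite{MST}. Definition \ref{d:led} permits any finite loss of derivatives, which leaves room for unstable trapping. We assume no elliptic estimate at zero frequency.

\subsection{Pointwise decay and asymptotic behaviour}
For stationary metrics in three dimensions, the $t^{-3}$ law was derived from local energy decay by Tataru \cite{T}, and leading terms were found in \cite{AAG,H0}. Morgan \cite{M} and Morgan--Wunsch \cite{MW} treated stationary metrics with fall-off $r^{-\kappa}$, $\kappa>1$. For time-independent asymptotically Euclidean operators in higher dimensions, including long-range ones, see \cite{BH,BB,FR}.

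For nonstationary operators the closest works are Metcalfe--Tataru--Tohaneanu \cite{MTT}, Looi \cite{L} and Luk--Oh \cite{LO}. In \cite{MTT} the long-range part is stationary, spherically symmetric and $O(1/r)$. Luk and Oh determine the tails in all odd dimensions, for nonlinear equations and black holes as well, and they show that time dependence at null infinity can slow the decay. Their coefficients are ultimately stationary and have expansions at null infinity; see also \cite{GK}. Hintz \cite{H1,H2} treats general operators that settle down to a stationary model. Time-periodic potentials with exponential fall-off are studied in \cite{K}. None of these results gives the sharp rate under \eqref{lr}.

\subsection{The main ideas of the proof}
As in \cite{MTT,L,LO}, we alternate between the flat propagator and an estimate near $r=0$. The division into three zones follows \cite{LO}, and the separation of regularity from decay is in the spirit of \cite{H1}.

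Regularity is proved along the true light cones. We use the $r^p$ multiplier of Dafermos--Rodnianski \cite{DR} and the commutation with $r\pa_r$ of \cite{S,Mos}. Since all $Y$-derivatives obey one fixed bound, interpolation reduces every later step to an estimate for $\phi$ itself.

Decay is proved after averaging at a scale slightly smaller than $T$, where $T$ is the time. This scale is much larger than the drift of the cones, so the flat propagator can be used for any $\kappa>0$. Testing against smooth functions also captures the cancellations needed when $n>3$.

The estimate near $r=0$ must be pointwise in time, whereas \eqref{led} is an $L^2$ estimate. In \cite{MTT,L} the scaling vector field bridges this gap. We show instead, by induction on scales, that an $L^p$ estimate with a small power loss holds with an arbitrarily small one, and we then move from $p=2$ to $p=\infty$ in finitely many steps. This argument is inspired by results on inverses of matrices with off-diagonal decay \cite{J} and by large-scale regularity in homogenisation \cite{AL}.

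\subsection{Summary of sections}
Section \ref{s:not} fixes notation. Section \ref{s:nf} puts $P$ in normal form, and Section \ref{s:comm} bounds vector fields of the solution. Section \ref{s:infty} contains the passage from $L^2$ to $L^\infty$. Section \ref{s:setup} prepares the iteration, which is carried out in Section \ref{s:iter}. Section \ref{s:cone} proves Theorem \ref{main}, and Section \ref{s:lower} proves Theorem \ref{sharp}.

\section{Notation and conventions}\label{s:not}

\subsection{Constants and cutoffs}
Fix
\[
0<\eps<\min(\kappa,\sigma,\sigma',\delta,\delta',1/2).
\]
Then $\eta_*>1+\eps$. The integer $k'$ depends on $k$ and may change from line to line. A bound containing $R^{0+}$ holds with every positive power of $R$; the constant and $k'$ may depend on that power. The function $\chi$ is smooth, vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. A function $f(x)$ is a symbol of order $a$ if $|\pa^Jf|\ls\jr^{a-|J|}$ for all $J$. A superscript $t$ denotes the transpose.

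\subsection{Norms}
Let $\|f\|_{p,U}$ be the norm of $L^p(U,\jr^{-n}dx\,dt)$. We omit $U$ when it is $\R^{1+n}$. The metric $d\tau^2+\jr^{-2}dx^2$ has bounded geometry, $Y$ is a frame for it, and its volume is comparable to $\jr^{-n}dx\,dt$. Let $\tilde U$ be the neighbourhood of $U$ of a small fixed radius in this metric. Summing the usual inequalities over balls gives
\begin{equation}\label{interp}
\|Y^{\le k}f\|_{p,U}\ls\|f\|_{p,\tilde U}^{1-k/N}\|Y^{\le N}f\|_{p,\tilde U}^{k/N},\qquad
\|f\|_{q,U}\ls\|Y^{\le n+2}f\|_{p,\tilde U}\quad(q\ge p).
\end{equation}
Weights that are essentially constant on these balls may be inserted.

\subsection{The flat propagator}
In $\{t>0\}$ we have $E_0=-\frac12\pi^{-d}\chi_+^{-d}(t^2-r^2)$. Here $\chi_+^{-d}$ is the standard homogeneous distribution of degree $-d$ supported in $[0,\infty)$; see \cite[\S3.2, \S6.2]{Ho}. For odd $n$ it equals $\delta^{(d-1)}$, and away from the origin
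\begin{equation}\label{E0}
E_0=\sum_{j=0}^{d-1}c_j\,r^{1+j-2d}\,\delta^{(j)}(t-r),\qquad c_{d-1}\ne0 .
\end{equation}
Fix $\zeta\in C_c^\infty(\R^{1+n})$ with integral $1$, and let $\zeta_\ell=\ell^{-n-1}\zeta(\cdot/\ell)$. By scaling,
\begin{equation}\label{kernel}
\zeta_\ell*Ef(z)=\la f,K_z\ra,\qquad K_z=(E\zeta_\ell)(z-\cdot),\qquad|\pa^JK_z|\ls\ell^{-2d-|J|}.
\end{equation}
The function $K_z$ is supported within $O(\ell)$ of the solid backward light cone of $z$. For odd $n$ it is supported within $O(\ell)$ of the boundary of that cone.

\section{The optical function and a normal form}\label{s:nf}

We use coordinates $(\tau,s,\omega)$ with $s=\log r$ and $\omega\in\mathbb S^{n-1}$. Let $D=\pa_s$, and let $\Omega$ denote the rotations in the angular variable. An operator built from $D$ and $\Omega$ is called \emph{tangential}. Put $\kappa'=\min(\kappa,1/2)$.

\begin{lemma}\label{l:opt}
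For large $R_0$ there is a function $W(\tau,x)$ on $\{r\ge R_0\}$, vanishing at $r=R_0$, such that the graphs $t=\tau+r+rW$ are null for $g$. For all $J$ and $j\ge1$, with constants independent of $R_0$,
\[
|(D,\Omega)^JW|\ls r^{-\kappa'},\qquad|\pa_\tau^j(D,\Omega)^JW|\ls R_0^{-\kappa'}r^{-1}.
\]
\end{lemma}

\begin{proof}
The graph has conormal $(-1,\ \omega(1+W+DW)+\nabla_\omega W)$. Solving the null condition for the radial component gives
\[
DW+W=\sqrt{1-|\nabla_\omega W|^2}-1+H(\tau,s,\omega,W,\nabla_\omega W).
\]
Here $H$ is a smooth function of $\omega$, $\nabla_\omega W$ and $(g-m)(\tau+r+rW,r\omega)$ that vanishes with its last argument. By \eqref{lr}, for $|W|+|\nabla_\omega W|\le1/2$ all derivatives of $H$ are $O(r^{-\kappa})$, and those involving $\pa_\tau$ are $O(r^{-1-\kappa})$.

For fixed $\tau$ this is a scalar first-order evolution equation on the sphere. Commute with $\Omega$, integrate the top-order term by parts, and use Moser's inequalities. As long as $\|W\|_{C^2}\le1/2$, we get
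\[
D\|W\|_{H^k}+\|W\|_{H^k}\le C_k(\|W\|_{C^2}+r^{-\kappa})\|W\|_{H^k}+C_kr^{-\kappa}.
\]
For $k=n+2$ and large $R_0$, a continuity argument gives a global solution with $\|W\|_{H^k}\ls r^{-\kappa'}$. Gronwall's inequality then gives this bound for every $k$.

The function $f=r\pa_\tau^jW$ solves a transport equation $Df=X\cdot\nabla_\omega f+af+e$ with zero data, where $X,a,e$ are $O(r^{-\kappa'})$ in every $C^k(\mathbb S^{n-1})$. For $e$ this follows by induction on $j$, since each term of $e/r$ contains a $\tau$-derivative of $H$ or two factors of size $1/r$. Hence $f=O(R_0^{-\kappa'})$ in every $C^k$. The $D$-derivatives are read off from the equation.
\end{proof}

We define $\tau$ on $\R^{1+n}$ by $t=\tau+\chi(r/R_0)\,r(1+W)$. Then
\begin{equation}\label{tau}
t=\tau+r+O(\jr^{1-\kappa'}),\qquad Yt,\,Yx\in S^Y(\jr),\qquad(\pa_\tau t)^{\pm1}\in S^Y(1).
\end{equation}
In particular $\jv\approx\jt+r$ for $t\ge0$. Let $\Diff^k$ be the class of operators $\sum_{|J|\le k}a_JY^J$ with $a_J\in S^Y(1)$. With $p_0=-1$, $p_i=\nabla_it$ and $\nabla_0=0$, we have
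\begin{equation}\label{frame}
\pa_\alpha=\nabla_\alpha-p_\alpha\pa_t,\qquad p_\alpha\in S^Y(1),\qquad\pa_tp_\alpha\in S^Y(\jr^{-1}).
\end{equation}

\begin{lemma}[Divergence form]\label{l:div}
The coefficients of $\pa^J$ in $P-\Box$ lie in $S^Y(\jr^{|J|-2-\eps})$. Moreover
\[
Q_0:=\Box-P_0=\sum_{|J|\le2}\pa^J\circ q_J,\qquad P_1=\sum_{j=0}^2\pa_t^j\circ\cQ_j,
\]
where $|\pa^Iq_J|\ls\jr^{|J|-2-\kappa-|I|}$ and $\cQ_j\in\jr^{j-2-\beta}\Diff^2$.
\end{lemma}

\begin{proof}
The first two claims follow from the hypotheses, \eqref{tau}, \eqref{frame} and the Leibniz rule. For the last one, \eqref{frame} gives
\begin{equation}\label{rule}
\pa_\alpha\circ\jr^{-a}\Diff^k\subset\pa_t\circ\jr^{-a}\Diff^k+\jr^{-a-1}\Diff^{k+1}.
\end{equation}
This handles $A$, and it handles $h$ under \eqref{H1}. For $B$, write
\[
B^\alpha\pa_\alpha=-\pa_t\circ B^\alpha p_\alpha+\pa_t(B^\alpha p_\alpha)+B^i\nabla_i .
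\]
Under \eqref{H2} the same identity shows that $h^{\alpha\beta}\pa_\beta\in\pa_t\circ S^Y(\jr^{-1-\sigma})+\jr^{-2-\sigma}\Diff^1$. Apply $\pa_\alpha$, commute it with $\pa_t$, and use \eqref{rule}. The terms $V$ and $g^\omega\Delta_\omega$ go into $\cQ_0$.
\end{proof}

Let $\cA_0=D^2-D+\Delta_{\mathbb S^{n-1}}-d(d-1)$. In the coordinates $(u,s,\omega)$ one has $r^{d+2}\Box r^{-d}=-2rD\pa_u+\cA_0$.

\begin{proposition}[Normal form]\label{p:nf}
For some $R_1$ there are coordinates $(\tilde\tau,s,\vartheta)$ on $\{r\ge R_1\}$ and functions $\mu_1,\mu_2$ with $\mu_i^{\pm1}\in S^Y(1)$ such that $\psi=\mu_1r^d\phi$ satisfies
\begin{gather}
2rD\pa_{\tilde\tau}\psi-\cA\psi=\mu_2r^{d+2}P\phi,\qquad\cA=\cA_0+\cA_1,\label{nf}\\
r|\pa\phi|\ls r^{1-d}|\pa_{\tilde\tau}\psi|+|Y^{\le1}\phi|,\label{bad}
\end{gather}
for every smooth $\phi$. Here $D$ and $\cA_0$ refer to the new coordinates. The operator $\cA_1$ is tangential of order two, with coefficients in $S^Y(1)$ whose $C^1$ norms are below a prescribed constant depending only on $n$. The map $(\tau,s,\omega)\mapsto(\tilde\tau,s,\vartheta)$ is $C^1$-close to the identity and has bounded derivatives of all orders.
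\end{proposition}

\begin{proof}
Call a function \emph{small} if it lies in $S^Y(1)$ and any given finite number of its derivatives can be made as small as we wish by choosing first $R_0$ large, depending only on $P_0$, and then $R_1$ large.

\emph{Step 1: straightening.} Consider an operator
\begin{equation}\label{pre}
-2r(D+\cE)\pa_\tau+\cA_0+\cA_1,
\end{equation}
with $\cE$ and $\cA_1$ tangential of orders one and two. Suppose that the coefficients of $\cA_1$, $\cE$ and $r\pa_\tau\cE$ are small. Suppose also that the coefficients of $\cE$ and their derivatives are bounded by integrable functions of $s$, whose integrals are small in the same sense.

Write $D+\cE=(1+e_0)(D+X+e_1)$, with $X$ tangent to the spheres. Let $\vartheta$ be the limit as $s\to\infty$ of the integral curve of $D+X$ through a given point. Let $q$ be the integral of $e_1$ along this curve, from that point to infinity. Differentiate the flow with respect to the initial point and to $\tau$, and use Gronwall's inequality and $\int_s^\infty e^{-s'}ds'=1/r$. This shows that $\vartheta-\omega$, $q$, $r\pa_\tau\vartheta$ and $r\pa_\tau q$ are small.

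Passing to the coordinates $(\tau,s,\vartheta)$ and conjugating by $\exp q$ turns $D+X+e_1$ into $D$. It turns $\pa_\tau$ into $\pa_\tau+r^{-1}\cE'$, with $\cE'$ tangential, of first order and small. After division by $1+e_0$ we obtain \eqref{pre} with $\cE=0$.

\emph{Step 2: the operator $P_0$.} By \eqref{frame} and $g^{\alpha\beta}p_\alpha p_\beta=0$, for $r\ge2R_0$,
\[
P_0=g^{ij}\nabla_i\nabla_j+b^i\nabla_i+V_0-\big(2g^{i\beta}p_\beta\nabla_i+g^{ij}(\nabla_ip_j)+b^\alpha p_\alpha\big)\pa_t .
\]
Write $\pa_t=N_0\pa_\tau$, so that $N_0-1$ is small. Differentiating the null condition in $\tau$ gives
\[
2g^{i\beta}p_\beta\nabla_i\log N_0=(\pa_tg^{\alpha\beta})p_\alpha p_\beta .
\]
We use this to move $N_0$ to the left. By Lemma \ref{l:opt}, $N_0^{-1}r^{d+2}P_0r^{-d}$ then has the form \eqref{pre}, with the coefficients of $\cE$ in $S^Y(r^{-\kappa'})$. Apply Step 1.

\emph{Step 3: the operator $P_1$.} By \eqref{frame} and \eqref{H1}, modulo $r^{-2-\eps}\Diff^2$ we have $P_1=\pa_t\circ(H_1\pa_t+H_0)$, where $H_i\in S^Y(r^{-1-\eps})$ and $\pa_tH_0\in S^Y(r^{-2-\eps})$. In Step 2 the $\tau$-derivatives of $e_0,q,\vartheta$ lie in $S^Y(r^{-1})$. The transformations of Step 2 therefore turn $P$ into
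\[
-2r\pa_\tau\circ(D+a_1\pa_\tau+a_0)+\cA_0+\cB,\qquad a_0,\ a_1,\ r\pa_\tau a_0\in S^Y(r^{-\eps}),
\]
where $\cB\in\Diff^2$ has small coefficients on $\{r\ge R_1/2\}$.

The graphs $\tau=\tilde\tau+w(\tilde\tau,s,\vartheta)$ are characteristic when $2r(a_1-\pa_sw)$ equals the principal symbol of $\cA_0+\cB$ at $(1,-\pa_sw,-\nabla_\vartheta w)$. Solving for $\pa_sw$ gives an equation
\[
\pa_sw=\tilde H(\tilde\tau+w,s,\vartheta,\nabla_\vartheta w),
\]
in which $\tilde H$ and all its derivatives are $O(r^{-\eps})$ for $|\nabla_\vartheta w|\le1$. Take $w=0$ at $r=R_1/2$. The energy argument of Lemma \ref{l:opt}, without the damping term, gives a global solution with all derivatives $O(R_1^{-\eps})$. The characteristic equation then shows that $r(a_1-\pa_sw)$ is small.

In the coordinates $(\tilde\tau,s,\vartheta)$ the old $D$ becomes $D-(\pa_sw)\pa_\tau$, and $\pa_\tau=(1+\pa_{\tilde\tau}w)^{-1}\pa_{\tilde\tau}$. After multiplication by $1+\pa_{\tilde\tau}w$, the operator is
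\[
-2r(D+a_0)\pa_{\tilde\tau}+\cA_0+\cB',
\]
with $\cB'$ small. The coefficient of $\pa_{\tilde\tau}^2$ vanishes by the choice of $w$. Thus $\cB'=\cB''\pa_{\tilde\tau}+\cA_1$ with $\cB''$ and $\cA_1$ tangential. This is \eqref{pre} with $\cE=a_0-\cB''/(2r)$, and Step 1 gives \eqref{nf}.

By construction, $\pa\in S^Y(1)\pa_{\tilde\tau}+r^{-1}\Diff^1$ and $\pa_{\tilde\tau}\mu_1=O(1/r)$. This gives \eqref{bad}.
\end{proof}

We glue $\tilde\tau$ to $\tau$ in $\{R_1/2\le r\le R_1\}$ and \emph{from now on call the result $\tau$}. This changes $\tau$ by a bounded function, preserves \eqref{tau}, and replaces $Y$ by an equivalent family. Derivatives of $\psi$ along the fields $\pa_\tau,D,\Omega$ of the coordinates $(\tau,s,\vartheta)$ are denoted by $\psi_J$.

\section{Commuting with vector fields}\label{s:comm}

\begin{proposition}\label{p:rp}
For every $k$ and every Schwartz function $F$ supported in $\{t\ge0\}$,
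\[
\|\jr^{d-1/2}Y^{\le k}GF\|_2\ls\|\jr^{d+3/2}Y^{\le k'}F\|_2 .
\]
\end{proposition}

\begin{proof}
By finite speed of propagation and Fatou's lemma we may assume $F\in C_c^\infty$. The region $r\le3R_1$ is controlled by \eqref{led}. Replace $\psi$ by $\chi(r/R_1)\psi$. Then
\[
2rD\pa_\tau\psi-\cA\psi=f,
\]
where $f$ is $\chi(r/R_1)\mu_2r^{d+2}F$ plus terms supported in $\{r\le2R_1\}$. Since the level sets of $\tau$ are characteristic, $\psi$ vanishes for very negative $\tau$.

Fix $\tau_1$. In this proof $\la\cdot,\cdot\ra$ and $\|\cdot\|$ refer to $L^2(\{\tau\le\tau_1\},\,r^{-1}d\tau\,ds\,d\vartheta)$, and $\|\psi\|_{(k)}=\|(D,\Omega)^{\le k}\psi\|$. We claim that, uniformly in $\tau_1$,
\begin{equation}\label{rp}
\|\psi\|_{(k+1)}\ls\|f\|_{(k)}.
\end{equation}
The proposition follows by commuting with $\pa_\tau^j$ and using induction on $j$. Indeed, $[\pa_\tau^j,\cA]\psi$ involves only tangential derivatives of $\pa_\tau^i\psi$ with $i<j$.

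To justify the integrations by parts, replace $\cA_1$ by $(1-\chi(r/r_*))\cA_1$. The bounds on the coefficients are uniform in $r_*$. On a given compact set the solution is unchanged once $r_*$ is large. For $r\ge2r_*$, the function $r^{-d}\psi$ solves the flat wave equation in the coordinates $(\tau+r,r\vartheta)$ and vanishes for very negative $\tau$. Hence $\psi$ is smooth in $(\tau,1/r,\vartheta)$ up to $1/r=0$ \cite{F}. All integrals below then converge, and Fatou's lemma removes the truncation.

Since $\la D\psi,\psi\ra=\frac12\|\psi\|^2$, we have $\|\psi\|\le2\|D\psi\|$ and
\[
-2\la\cA_0\psi,D\psi\ra=\|D\psi\|^2+\|\nabla_\vartheta\psi\|^2+d(d-1)\|\psi\|^2 .
\]
Integration by parts bounds $|\la\cA_1\psi,D\psi\ra|$ by a small multiple of $\|\psi\|_{(1)}^2$. Also $\la2rD\pa_\tau\psi,D\psi\ra\ge0$. Therefore
\begin{equation}\label{basic}
\|\psi\|_{(1)}^2\ls\la(2rD\pa_\tau-\cA)\psi,D\psi\ra,
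\end{equation}
and the same holds for every derivative of $\psi$. This proves \eqref{rp} for $k=0$.

Let $k\ge1$. Apply $(D-1)^k$ to the equation and use $(D-1)r=rD$. We get
\[
(2rD\pa_\tau-\cA)D^k\psi+k\,(\cA-[D,\cA])D^{k-1}\psi=(D-1)^kf+(\text{tangential terms of order}\le k).
\]
The principal part $a^{ij}$ of $\cA-[D,\cA]$ is positive definite. Two integrations by parts give
\[
\la(\cA-[D,\cA])D^{k-1}\psi,D^{k+1}\psi\ra=\la a^{ij}\pa_iD^k\psi,\pa_jD^k\psi\ra+O(\|\psi\|_{(k+1)}\|\psi\|_{(k)}),
\]
where $i,j$ run over the variables $s,\vartheta$. So \eqref{basic} yields
\begin{equation}\label{Dk}
\|D^{k+1}\psi\|^2\ls\|\psi\|_{(k+1)}\big(\|\psi\|_{(k)}+\|f\|_{(k)}\big).
\end{equation}
Applying \eqref{basic} to $\Omega^J\psi$ with $|J|=k$ gives
\[
\|\Omega^J\psi\|_{(1)}^2\ls\big(\|\psi\|_{(k+1)}+\|f\|_{(k)}\big)\|D\Omega^J\psi\|.
\]
The Fourier transform of $r^{-1/2}\psi$ in $s$, together with spherical harmonics, shows that
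\[
\|D\Omega^J\psi\|\ls\|D^{k+1}\psi\|^{\frac1{k+1}}\|\psi\|_{(k+1)}^{\frac k{k+1}},\qquad
\|\psi\|_{(k+1)}\ls\|D^{k+1}\psi\|+\sum_{|J|=k}\|\Omega^J\psi\|_{(1)}.
\]
By Young's inequality, $\|\psi\|_{(k+1)}\ls\|D^{k+1}\psi\|+\|f\|_{(k)}$. With \eqref{Dk} this gives $\|\psi\|_{(k+1)}\ls\|\psi\|_{(k)}+\|f\|_{(k)}$, and \eqref{rp} follows by induction.
\end{proof}

\section{$L^\infty$ estimates by induction on scales}\label{s:infty}

Let $K(t_0,R)=\{|t-t_0|\le R,\ r\le R\}$ for $R\ge2$. Its measure for $\jr^{-n}dx\,dt$ is $O(R\log R)$. By \eqref{tau}, cutoffs at scale $R$ on this set are uniformly bounded in $S^Y(1)$.

\begin{definition}
Let $2\le p\le\infty$, $0\le a\le d-1$ and $\lambda>0$. We say that $\bA(p,a,\lambda)$ holds if, for every $k$,
\[
\|\jr^aY^{\le k}GF\|_{p,K(t_0,R)}\ls R^\lambda\|\jr^{2+a}Y^{\le k'}F\|_p
\]
uniformly in $t_0$, $R$, and smooth $F$ supported in $K(t_0,R)\cap\{t\ge0\}$.
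\end{definition}

The same bound then holds on $K(t_0,CR)$ for any fixed $C$. The speed of propagation is at most $2$ for large $r$, so the bound also holds on the whole region $\{t\le t_0+CR\}$.

\begin{lemma}[Localisation]\label{l:loc}
Let $\phi$ be smooth and supported in $\{t\ge0\}$. There is $F^\sharp$, supported in $K(t_0,C_0R)\cap\{t\ge0\}$, such that $\phi=GF^\sharp$ near $K(t_0,R)$ and
\[
\jr^2|Y^{\le k}F^\sharp|\ls\jr^2|Y^{\le k}P\phi|+R^{-1}\jr|Y^{\le k+1}\phi| .
\]
The constant $C_0$ depends only on $P$.
\end{lemma}

\begin{proof}
Let $\chi_1=\chi((\tau-t_0)/R+C)$, with $C$ so large that $\chi_1=1$ near $K(t_0,R)$. By \eqref{nf}, $[P,\chi_1]\in R^{-1}\jr^{-1}\Diff^1$. On the support of $\chi_1$ we have $t\ge t_0-O(R)$. The causal past of $K(t_0,2R)$ therefore meets this support inside a box $K(t_0,C_0R/2)$. Let $F^\sharp$ be $P(\chi_1\phi)$ multiplied by a cutoff that equals $1$ on this box.
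\end{proof}

Let $Y_\flat$ be the family $Y$ formed with $t-\jr$ in place of $\tau$. For $r\ge1$ it is equivalent to $(\pa,\Omega,rL)$, where $L=\pa_t+\pa_r$.

\begin{lemma}[The flat estimate]\label{l:flat}
For $2\le p\le\infty$, $0<a<d-\frac12$ and $F\in C_c^\infty$,
\[
\|\jr^aEF\|_p\ls\|\jr^{2+a}Y_\flat^{\le n}F\|_p .
\]
\end{lemma}

\begin{proof}
Let $f$ be supported in $\{|t|\le1,\ 1/2\le r\le2\}$. We claim that
\begin{equation}\label{cube}
|Ef|\ls\jr^{1/2-d}\la u\ra^{-3/2}\|(L,\Omega)^{\le n}f\|_{L^2}.
\end{equation}
If $u\le-6$, then $Ef=0$. If $u\ge6$, then $Ef=0$ for odd $n$, while for even $n$ we have $|Ef|\ls(uv)^{-d}\|f\|_{L^1}$ with $d\ge3/2$. If $|u|\le6$ and $r\ge1/4$, use the energy estimate and
\[
r^{d-1/2}|Ef|\ls\|\pa_r\Omega^{\le n}Ef(t)\|_{L^2}.
\]
Finally let $|u|\le6$ and $r\le1/4$. The kernel is singular only where $\Theta=(t-t')^2-|x-y|^2$ vanishes. There, for $|y|\ge1/2$ and $t'<t$,
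\[
L_{t',y}\Theta=-2|x-y|+2(x-y)\cdot y/|y|\le-1 .
\]
We may thus integrate by parts $n$ times along $L$, after which the kernel is bounded. This proves \eqref{cube}. For $f$ supported in $\{|t|\le1,\ r\le2\}$ the same bound holds with $\pa$ in place of $(L,\Omega)$, by the energy estimate.

Split $F$ into pieces supported in $\{\jr\approx\rho,\ |t-j\rho|\le\rho\}$, with $\rho$ dyadic and $j\in\mathbb Z$. Rescale \eqref{cube}, use H\"older's inequality on each piece, and sum in $j$ using the integrability of $\la u\ra^{-3/2}$. We obtain
\[
\|EF(\cdot,x)\|_{L^p_t}\ls\sum_\rho\la r/\rho\ra^{1/2-d}\rho^2\|Y_\flat^{\le n}F\|_{p,\{\jr\approx\rho\}}.
\]
Schur's test in the dyadic scales completes the proof.
\end{proof}

Define $\Xi(t,x)=(\tau+\jr,x)$. This diffeomorphism carries $Y$ to $Y_\flat$ and moves points by $O(\jr^{1-\eps})$. Put $\theta_0=\eps/(3n+4)$.

\begin{lemma}[The outer layer]\label{l:outer}
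Assume $\bA(p,a,\theta_0/2)$, and let $a'\in\{0,\theta_0\}$. For smooth $F$ supported in $K(t_0,R)\cap\{t\ge0\}$ and any fixed $C$,
\[
\|\jr^aY^{\le k}GF\|_{p,\,K(t_0,CR)\cap\{r\ge R^{1-2\theta_0}\}}\ls R^{-a'/4}R^{0+}\|\jr^{2+a+a'}Y^{\le k'}F\|_p .
\]
\end{lemma}

\begin{proof}
We may assume that $R$ is large and that the norm of $F$ on the right is $1$. Let $\phi=GF$. Let $U$ be a region of the type on the left, enlarged as in \eqref{interp}. Norms of $\phi$ without a domain are taken over $\{t\le t_0+C'R\}$. By hypothesis,
\begin{equation}\label{apriori}
\|\jr^aY^{\le N}\phi\|_p\ls R^{\theta_0/2}
\end{equation}
for any given $N$, provided $k'$ is large.

Divide \eqref{nf} by $r$ and integrate in $s$, starting from $r\approx R_1$. Since $a\le d-1$, Minkowski's inequality and \eqref{bad} give $\|\jr^{1+a}\pa\phi\|_p\ls R^{\theta_0/2}\log R$. With $\ell=R^{1-3\theta_0}$ we conclude that
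\[
\|\jr^a(\phi-\zeta_\ell*\phi)\|_{p,U}\ls R^{-\theta_0/3}.
\]

Let $F^\flat$ be the push-forward of the density $F\,dx\,dt$ by $\Xi$, so that $F^\flat\circ\Xi=F\,\pa_\tau t$. Then
\[
\phi=EF^\flat+E(F-F^\flat)+E(\Box-P)\phi .
\]
By Lemma \ref{l:flat}, used with an exponent slightly larger than $a+a'$,
\[
\|\jr^a\zeta_\ell*EF^\flat\|_{p,U}\ls R^{-a'/2}R^{0+}.
\]
By \eqref{kernel} and Lemma \ref{l:div}, the averages of the other two terms are bounded on $U$ by a constant times
\[
\ell^{-n}R^{1-\eps}\|\jr^nF\|_1+\ell^{-n-1}R^2\|\jr^{n-2-\eps}Y^{\le2}\phi\|_1 .
\]
Note that $n-2-\eps\ge a$. By H\"older's inequality and \eqref{apriori}, these terms contribute at most
\[
(R/\ell)^{n+1}R^{-\eps}R^{\theta_0/2}\log R\ls R^{-\theta_0/3}
\]
to the weighted norm on $U$. Hence $\|\jr^a\phi\|_{p,U}\ls R^{-a'/3}R^{0+}$. Interpolate with \eqref{apriori}, using \eqref{interp} with $N$ large.
\end{proof}

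\begin{proposition}\label{p:infty}
$\bA(\infty,0,\lambda)$ holds for every $\lambda>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the starting point.} By \eqref{led},
\[
\|\jr^{d-1}GF\|_{2,K(t_0,CR)}\ls\log R\,\|\jr^{d+1}Y^{\le k'}F\|_2 .
\]
By Proposition \ref{p:rp}, the same bound holds for all $Y$-derivatives with $R^{1/2}$ in place of $\log R$. Interpolation gives $\bA(2,d-1,\lambda)$ for all $\lambda>0$.

\emph{Step 2: a small loss improves itself.} Assume $\bA(p,a,\lambda)$ with $\lambda\le\theta_0/2$. Let $\phi=GF$, with $F$ normalised, and let $R'=R^{1-\theta_0}$. Use Lemma \ref{l:outer} where $r\ge R^{1-2\theta_0}$, and the assumption elsewhere. This gives
\[
\|(\jr/R')\jr^aY^{\le k}\phi\|_{p,\,K(t_0,CR)\cap\{r\le C_0R'\}}\ls R^{0+}+R^{\lambda-\theta_0}\ls R^{0+}.
\]
Cover $K(t_0,R)\cap\{r\le R'\}$ by the boxes $K(jR',R')$, $j\in\mathbb Z$. On each box apply Lemma \ref{l:loc}, and then $\bA(p,a,\lambda)$ at scale $C_0R'$. The enlarged boxes have bounded overlap, so summing in $\ell^p$ gives
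\[
\|\jr^aY^{\le k}\phi\|_{p,\,K(t_0,R)\cap\{r\le R'\}}\ls(R')^\lambda R^{0+}.
\]
The region $r\ge R'$ is covered by Lemma \ref{l:outer}. Thus $\bA(p,a,(1-\theta_0/2)\lambda)$ holds. By iteration, $\bA(p,a,\lambda')$ holds for all $\lambda'>0$.

\emph{Step 3: moving the exponents.} Suppose that $\bA(p,a,\lambda)$ holds for all $\lambda>0$. Let $\tilde p\ge p$ and $0\le\tilde a\le a$ satisfy
\[
(1/p-1/\tilde p)+(a-\tilde a)\le\theta_0/4 .
\]
Apply the Sobolev inequality in \eqref{interp} to the solution and H\"older's inequality to the source. This gives $\bA(\tilde p,\tilde a,\theta_0/2)$, and Step 2 gives $\bA(\tilde p,\tilde a,\lambda)$ for all $\lambda>0$. Finitely many such moves lead from $(2,d-1)$ to $(\infty,0)$.
\end{proof}

\begin{corollary}[The profile $\fp$]\label{c:p}
Let $\nu_1=\theta_0/6$ and $\fp=1-G\big(\chi(2t/\jr)P1\big)$. Then $P\fp=0$ in $\{t\ge\jr\}$, and $\fp-1\in S^Y(\jr^{-\nu_1})$.
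\end{corollary}

\begin{proof}
By Lemma \ref{l:div}, $F=\chi(2t/\jr)P1$ lies in $S^Y(\jr^{-2-\eps})$. Fix $(t_0,x_0)$ and put $R_*=C_1\la x_0\ra$, with $C_1\gg C_0$. By finite speed of propagation and a dyadic partition in $t_0-t$, near this point
\[
GF=\sum_{R=2^jR_*,\ j\ge0}GF_R .
\]
Here the $F_R$ are uniformly bounded in $S^Y(\jr^{-2-\eps})$ and supported in $K(t_0,CR)$. For $R>R_*$ they are also supported in $\{t\le t_0-R/4\}$.

Lemma \ref{l:outer} with $a'=\theta_0$, together with Proposition \ref{p:infty} for smaller $r$, gives
\[
R^{-1}\jr|Y^{\le k}GF_R|\ls R^{-\theta_0/5}\qquad\text{on }K(t_0,R).
\]
This bounds the term $R=R_*$ at $(t_0,x_0)$. For $R>R_*$, apply Lemma \ref{l:loc} to $GF_R$ at scale $R/C_1$, and then Proposition \ref{p:infty}. The enlarged box misses the support of $F_R$, so $|Y^{\le k}GF_R(t_0,x_0)|\ls R^{-\nu_1}$. Now sum in $R$.
\end{proof}

\section{Setup for the iteration}\label{s:setup}

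By local energy estimates and finite speed of propagation, the solution of \eqref{eq} and its derivatives decay rapidly on $\{0\le t\le1\}$. After multiplying by $\chi(2t)$ we may therefore assume that $\phi=GF$, with $F$ a Schwartz function supported in $\{0\le t\le1\}$. Thus
\begin{equation}\label{box}
\Box\phi=F+Q_0\phi-P_1\phi .
\end{equation}
We say that $\bB(\eta)$ holds if $|Y^J\phi|\ls\jv^{-d}\jt^{-\eta}$ for all $J$.

\begin{lemma}[Initial bound]\label{l:start}
Let $\tau_-=\min(\tau,0)$. For all $J$ and $N$,
\[
|Y^J\phi|\ls\jv^{-d}\jt^d\la\tau_-\ra^{-N}.
\]
\end{lemma}

In particular $\bB(-d)$ holds, and to prove $\bB(\eta)$ it suffices to consider large positive $\tau$.

\begin{proof}
Proposition \ref{p:rp} and \eqref{interp} give $|Y^J\phi|\ls\jr^{1/2-d}$. For large $T$, the set $\{t\ge0,\ \tau\le-T\}$ lies in $\{r\ge T/2\}$ and contains its own causal past in $\{t\geq0\}$. On this set $\phi=G(\chi(4r/T)F)$. Hence $|Y^J\phi|\ls\jr^{1/2-d}\la\tau_-\ra^{-N}$, which suffices for $r\le R_1\jt$.

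Integrating \eqref{nf} in $\tau$ from $-\infty$ now gives $|D\psi_J|\ls r^{-1/2}\jt\la\tau_-\ra^{-N}$. Integrating this in $s$ from $r=R_1\jt$ gives $|\psi_J|\ls\jt^{1/2}\la\tau_-\ra^{-N}$ for larger $r$.
\end{proof}

\begin{lemma}[Integration along null directions]\label{l:null}
Assume $\bB(\eta)$, and let $\tau\approx T$ with $T$ large. Then
\begin{gather}
|\pa\phi|\ls\jr^{-1}v^{1-d}\,T^{-1-\eta}\log T,\label{out}\\
|D\psi_J|\ls(T/r)^{1/2}\,T^{-\eta}\qquad\text{for }r\ge T.\label{in}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{nf}, $|D\pa_\tau\psi_J|\ls r^{d-1}\jv^{-d}\jt^{-\eta}$. Integration in $s$ from $r=R_1$ gives
\[
|\pa_\tau\psi|\ls(r/v)^{d-1}T^{-1-\eta}\log T,
\]
and \eqref{out} follows from \eqref{bad}.

For \eqref{in} we integrate in $\tau$. If $\eta\le1/2$, start from $-\infty$ and use Lemma \ref{l:start}; this gives the bound $r^{-1}T^{1-\eta}$. If $\eta>1/2$, start from $\tau+r$, where $|D\psi_J|\ls r^{-\eta}$. The integral is then at most a constant times
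\[
r^{-1}T^{1/2-\eta}\int_\tau^{\tau+r}y^{-1/2}\,dy\ls(T/r)^{1/2}T^{-\eta}. \qedhere
\]
\end{proof}

Next we measure the source $\Box\phi$ weakly. For $z=(t,x)$ and $T\ge1$, put
\[
[w]_{T,N}=\sum_{|J|\le N}T^{|J|}\sup_{t\ge0}|\pa^Jw| .
\]

\begin{definition}
A distribution $f$ supported in $\{t\ge0\}$ belongs to $\cD(\gamma)$, with order $N$, if
\[
|\la f,\varphi\ra|\ls T^{d-\gamma}[\varphi]_{T,N}
\]
for all $T\ge1$ and all test functions $\varphi$ supported in $\{T/2\le\la z\ra\le2T\}$.
\end{definition}

Let $f\in\cD(\gamma)$, and let $w$ be smooth and vanish in $\{t\ge0,\ |z|\ge CT\}$. A dyadic partition of unity $\chi_{T'}(z)$ gives
\begin{equation}\label{sum}
|\la f,w\ra|\ls[w]_{T,N}\sum_{T'\ls T}(T')^{d-\gamma}.
\end{equation}
If $d<\gamma<d+1$, then $c(f)=\sum_{T'}\la f,\chi_{T'}\ra$ converges, and
\begin{equation}\label{mass}
|\la f,w\ra-c(f)w(0)|\ls T^{d-\gamma}[w]_{T,N+1}.
\end{equation}
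Indeed, $[\chi_{T'}(w-w(0))]_{T',N}\ls\min(1,T'/T)[w]_{T,N+1}$.

\begin{lemma}\label{l:weak}
Assume $\bB(\eta)$ with $\eta\ge-d$. Then
\[
\Box\phi\in\cD\big(\min(\eta+\eps,\ d+\kappa,\ 1+\beta)\big),
\]
with an order that does not depend on $\eta$.
\end{lemma}

\begin{proof}
Integration in the coordinates $(\tau,x)$ gives, for any $a>\eps$,
\begin{align}
\iint_{\jv\approx T,\ r\le\la t\ra/2}\jr^{-2-\eps}|Y^{\le2}\phi|\,dx\,dt&\ls T^{d-\eta-\eps},\label{int}\\
\iint_{\jv\approx\jr\approx T}\jr^{-2-a}|Y^{\le2}\phi|\,dx\,dt&\ls T^{d-\eta-\eps}+T^{d-1-a}.\notag
\end{align}
By Lemma \ref{l:div}, $P_1\phi\in\cD(\min(\eta+\eps,1+\beta))$ and $Q_0\phi\in\cD(-d)$. In particular $\Box\phi\in\cD(-d)$. We claim that
\begin{equation}\label{gain}
\Box\phi\in\cD(\gamma)\quad\Longrightarrow\quad Q_0\phi\in\cD\big(\min(\eta+\eps,\ \gamma+\eps,\ d+\kappa)\big),
\end{equation}
with the order increased by $n+2$. In view of \eqref{box}, the lemma follows after at most $1+(2d+\kappa)/\eps$ applications.

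Let $\varphi$ be a test function at scale $T$ with $[\varphi]_{T,N+n+2}\le1$. Split
\[
Q_0^t\varphi=\varphi_1+\varphi_2,\qquad\varphi_2=\chi(4r/\la t\ra)\,Q_0^t\varphi .
\]
By \eqref{int}, $|\la\phi,\varphi_1\ra|\ls T^{d-\eta-\eps}$. On the support of $\varphi_2$ we have $\jr\approx T$, so $[\varphi_2]_{T,N+n}\ls T^{-2-\kappa}$. Let $w=E^t\varphi_2$ be the advanced flat solution. It vanishes in $\{t\ge0,\ |z|\ge CT\}$, and scaling and the energy estimate give $[w]_{T,N}\ls T^{-\kappa}$. By \eqref{sum} and $\eps<\kappa$,
\[
|\la\phi,\varphi_2\ra|=|\la\Box\phi,w\ra|\ls T^{d-\gamma-\eps}+T^{-\kappa}.
\]
This proves \eqref{gain}.
\end{proof}

\section{The upper bound below the final rate}\label{s:iter}

For $0<\theta\le\eps/2$ and large $T$, put
\[
\cR_T=\{\tau\approx T,\ \ T^{1-\theta}\ls r\ls T^{1+\theta}\},\qquad\ell=T^{1-2\theta}.
\]
The implicit constants are arbitrary but fixed, so $\cR_T$ may be enlarged whenever \eqref{interp} is used. By \eqref{tau}, $u\approx T$ on $\cR_T$.

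\begin{lemma}\label{l:test}
Let $f\in\cD(\gamma)$ with order $N$, where $\gamma\ge-d$, and $\gamma\le d$ if $n$ is even. Then
\[
|\zeta_\ell*Ef|\ls T^{C\theta-d-\gamma}\qquad\text{on }\cR_T,
\]
where $C$ depends only on $n$ and $N$.
\end{lemma}

\begin{proof}
Let $z\in\cR_T$. In $\{t\ge0\}$, the function $K_z$ of \eqref{kernel} is supported where $v\ls T^{1+\theta}$, and
\begin{equation}\label{Kz}
[K_z]_{T^{1+\theta},N}\ls T^{C\theta-2d}.
\end{equation}
If $\gamma\le d$, apply \eqref{sum}. If $n$ is odd, then $v\gtrsim T$ on the support of $K_z$, because $v\ge u(z)$ on the backward light cone of $z$. So only the terms with $T'\gtrsim T$ occur in \eqref{sum}, and the bound holds for $\gamma>d$ too.
\end{proof}

\begin{proposition}\label{p:sub}
$\bB(\eta)$ holds for every $\eta<\eta_*$.
\end{proposition}

\begin{proof}
Assume $\bB(\eta)$ with $-d\le\eta<\eta_*$. Let $\theta=c_*\min(\eps,\eta_*-\eta)$, where $c_*>0$ is small and independent of $\eta$. We prove $\bB(\eta+\theta/4)$. Starting from $\bB(-d)$, this reaches any given $\eta<\eta_*$ in finitely many steps.

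\emph{The middle zone.} On $\cR_T$ we have $v/r\ls T^\theta$. So \eqref{out} gives
\begin{equation}\label{moll}
|\phi-\zeta_\ell*\phi|\ls v^{-d}\,T^{-\eta-\theta/2}.
\end{equation}
By Lemmas \ref{l:weak} and \ref{l:test},
\[
|\zeta_\ell*\phi|\ls T^{C\theta-d-\min(\eta+\eps,\eta_*)}\ls v^{-d}\,T^{-\eta-\theta/2}
\]
if $c_*$ is small. Interpolation with $\bB(\eta)$ gives, for all $J$,
\begin{equation}\label{mid}
|Y^J\phi|\ls v^{-d}\,T^{-\eta-\theta/3}\qquad\text{on }\cR_T .
\end{equation}

\emph{The wave zone.} Let $\tau\approx T$ and $r\ge T^{1+\theta}$. By \eqref{in},
\begin{equation}\label{wave}
\big|\psi_J(\tau,s,\vartheta)-\psi_J(\tau,\log T^{1+\theta},\vartheta)\big|\ls T^{-\eta-\theta/2}.
\end{equation}
Hence the bound in \eqref{mid} also holds in this region.

\emph{The near zone.} Let $\tau\approx T$ and $r\le T^{1-\theta}$, and let $t_0$ be the time of this point. Take $R$ to be a small multiple of $T$, so that $\tau\approx T$ and $r\le t/2$ on $K(t_0,C_0R)$. On this box $P\phi=0$, and
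\[
R^{-1}\jr|Y^J\phi|\ls T^{-d-\eta-\theta/3}.
\]
This follows from \eqref{mid} where $r\ge T^{1-\theta}$, and from $\bB(\eta)$ elsewhere. Lemma \ref{l:loc} and Proposition \ref{p:infty} give $|Y^J\phi|\ls T^{-d-\eta-\theta/4}$ on $K(t_0,R)$.
\end{proof}

This proves the last sentence of Theorem \ref{main}.

\section{Cone bounds and the final rate}\label{s:cone}

We first estimate flat waves whose source lies on the light cone.

\begin{lemma}\label{l:cone}
Let $f(x)$ be a symbol of order $a$, with $a>-2d-1$ if $n$ is even. If $|J|>a+d+1$, then
\[
\big|\pa^JE\big(f\,\delta(t-r)\big)\big|\ls v^{-d}\,u^{a+d+1-|J|}\qquad\text{for }u\ge1 .
\]
\end{lemma}

\begin{proof}
Let $\tilde u=(t^2-r^2)/t$. Then $\tilde u\approx u$ and $|\pa^I\tilde u|\ls\tilde u^{1-|I|}$. Up to a constant, $E(f\delta(t-r))$ equals
\begin{equation}\label{conef}
\iint\chi_+^{-d}\big(t^2-r^2-2\rho(t-x\cdot\omega')\big)\,f(\rho\omega')\,\rho^{2d}\,d\rho\,d\omega' .
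\end{equation}
Split the integral using $\chi(\rho/(10\tilde u))$.

In the part with $\rho\le20\tilde u$, put $\rho=\tilde uy$. This part equals
\[
t^{-d}\tilde u^{d+1}\iint\chi_+^{-d}\big(1-2y(1-x\cdot\omega'/t)\big)\,(1-\chi(y/10))\,f(\tilde uy\omega')\,y^{2d}\,dy\,d\omega' .
\]
The singularity lies in $\{1/4\le y\le20\}$ and is nondegenerate in $y$. Small values of $y$ do not contribute if $n$ is odd, and $y^{2d+a}$ is integrable near $0$ if $n$ is even. So the integral is a function of $(\tilde u,x/t)$ that is $O(\tilde u^a)$ together with all its derivatives along $\tilde u\pa_{\tilde u}$ and $\pa_{x/t}$. This gives the bound for this part.

The part with $\rho\ge10\tilde u$ vanishes unless $r\ge t/2$. Let $\xi=\omega\cdot\omega'$, and let $M(\rho,\xi,\omega)$ be the mean of $f(\rho\omega')$ at fixed $\xi$. This mean is even in $\sqrt{1-\xi^2}$, so it is smooth up to $\xi=1$. It is $O(\rho^a)$ together with all its derivatives along $\rho\pa_\rho$, $\pa_\xi$ and $\Omega$. The argument of $\chi_+^{-d}$ in \eqref{conef} is $2r\rho(\xi-\xi_*)$, where
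\[
\xi_*=\frac tr\Big(1-\frac{\tilde u}{2\rho}\Big)\ge\frac12,
\]
and $\xi_*\le1$ exactly when $\rho\le v/2$. Substitute $\xi=\xi_*+(1-\xi_*)y$. Up to a constant, this part is $\int_0^{v/2}I\,d\rho$, where
\[
I=r^{-d}\rho^d\,\chi\Big(\frac\rho{10\tilde u}\Big)\int_{y\le1}\chi_+^{-d}(y)\,(1-y)^{d-1}(1+\xi)^{d-1}M(\rho,\xi,\omega)\,dy .
\]
Each derivative of $\xi_*$, of $\omega$ or of the cutoff in $(t,x,\rho)$ gains a factor $1/\rho$. Hence $|\pa_{t,x,\rho}^{J'}I|\ls r^{-d}\rho^{a+d-|J'|}$ for all $J'$. Differentiating the integral and its upper endpoint, we obtain the bound
\[
r^{-d}\int_u^\infty\rho^{a+d-|J|}\,d\rho+r^{-d}v^{a+d+1-|J|}\ls v^{-d}u^{a+d+1-|J|}. \qedhere
\]
\end{proof}

We now define the leading term. By Proposition \ref{p:sub}, $\bB(\eta)$ holds with $\eta=\eta_*-\eps/2>1+\eps/2$. Therefore
\[
m_j(x)=\int\cQ_j\phi(t,x)\,dt=\int(\cQ_j\phi)\,\pa_\tau t\,d\tau
\]
is a symbol of order $j-2-\beta-d$.

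Fix $0<\nu_0\le\eps/4$, with $\nu_0\le|1+\beta-d|$ if $1+\beta\ne d$. If $1+\beta>d$, then $\Box\phi\in\cD(d+\nu_0)$ by Lemma \ref{l:weak}, and we put $c=c(\Box\phi)$. Otherwise we put $c=0$. Let
\begin{equation}\label{Gamma}
\cM=c\,Q_0E_0-\sum_{j=0}^2\pa_t^j\big(m_j\,\delta(t-r)\big),\qquad
\Gamma=\begin{cases}cE_0,&n\text{ even and }1+\beta>d,\\ E\cM,&\text{otherwise}.\end{cases}
\end{equation}
From now on we exclude the case in which $n$ is even and $1+\beta=d$.

\begin{lemma}\label{l:model}
We have $\Box\phi-\cM\in\cD(\eta_*+\nu_0)$. For large $u$ and all $J$,
\begin{equation}\label{Gbound}
|\pa^J\Gamma|\ls v^{-d}u^{-\eta_*-|J|},\qquad|Y_\flat^J\Gamma|\ls v^{-d}u^{-\eta_*}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi$ be a normalised test function at a large scale $T$. Up to sign, its pairing with $\pa_t^j(\cQ_j\phi-m_j\delta(t-r))$ is
\[
\iint\cQ_j\phi(t,x)\,\big((\pa_t^j\varphi)(t,x)-(\pa_t^j\varphi)(r,x)\big)\,dx\,dt .
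\]
For $r\le T/10$ the second term in the bracket vanishes, and \eqref{int} gives the bound $T^{d-\eta-\eps}$. For $r\approx T$ the bracket is $O(T^{-j}\min(1,\jt/T+T^{-\eps}))$, by \eqref{tau}. This region therefore contributes at most a constant times
\[
T^{d-1-\beta}\int\jt^{-\eta}\big((\jt/T)^{\eps/4}+T^{-\eps}\big)\,d\tau\ls T^{d-1-\beta-\eps/4}.
\]

By \eqref{box}, it remains to treat $Q_0(\phi-cE_0)$. If $1+\beta\le d$, then $c=0$, and \eqref{gain} with $\gamma=\eta_*$ gives the claim. If $1+\beta>d$, take $\varphi_1,\varphi_2,w$ as in the proof of Lemma \ref{l:weak}. Then $\varphi_1$ vanishes near the light cone, and $|\la\phi,\varphi_1\ra|\ls T^{d-\eta-\eps}$. The pairing $\la E_0,\varphi_1\ra$ is zero for odd $n$. For even $n$ it is $O(T^{-\eps})$, which is acceptable since $\eta_*=d$. Finally, by \eqref{mass},
\[
|\la\phi-cE_0,\varphi_2\ra|=|\la\Box\phi,w\ra-cw(0)|\ls T^{-\kappa-\nu_0}\le T^{d-\eta_*-\nu_0}.
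\]
This proves the first claim.

The bounds \eqref{Gbound} are clear for $\Gamma=cE_0$. In the other cases, by \eqref{E0} and Lemma \ref{l:div}, $\cM$ is a finite sum of terms $\pa^I(f\delta(t-r))$ with $f$ a symbol of order $|I|-1-d-\eta_*$. For odd $n$ this holds modulo a compactly supported distribution, which does not affect $\Gamma$ for large $u$. For even $n$ we have $c=0$ and $\eta_*<d$. So Lemma \ref{l:cone} applies and gives the first bound in \eqref{Gbound}.

This class of sources is preserved by $\Omega$ and by $S=t\pa_t+r\pa_r$. Hence the first bound also holds for $S^i\Omega^I\Gamma$. Since $rL=S-u\pa_t$, the second bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\theta>0$ small in terms of $\nu_0$, $\nu_1$ and the orders of the distributions above. Put $\eta=\eta_*-\theta/8$, so that $\bB(\eta)$ holds. On $\cR_T$,
\[
|\zeta_\ell*(\phi-\Gamma)|\ls T^{C\theta-d-\eta_*-\nu_0}.
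\]
If $\Gamma=E\cM$, this follows from Lemmas \ref{l:model} and \ref{l:test}. If $\Gamma=cE_0$, it follows from \eqref{mass} with $w=K_z$, and \eqref{Kz}. Combining it with \eqref{moll} and \eqref{Gbound}, we get
\begin{equation}\label{close}
|\phi-\Gamma|\ls v^{-d}\,T^{-\eta-\theta/2}\qquad\text{on }\cR_T .
\end{equation}

On $\cR_T$ the map $\Xi$ moves points by $O(T^{1-\theta})$. So \eqref{close} also holds for $\phi-\Gamma\circ\Xi$. By \eqref{Gbound}, $|Y^J(\Gamma\circ\Xi)|\ls v^{-d}T^{-\eta_*}$. Interpolation gives
\[
|Y^J(\phi-\Gamma\circ\Xi)|\ls v^{-d}\,T^{-\eta-\theta/3}\qquad\text{on }\cR_T .
\]
This proves \eqref{upper} on $\cR_T$. By \eqref{wave}, it then holds for $r\ge T^{1+\theta}$ as well.

Now consider the region $\{\tau\approx T,\ r\le2t/3\}$. Put $\Gamma_0=\Gamma(\tau,0)$ and
\[
\Phi=\Gamma+\Gamma_0\,(\fp-1).
\]
By \eqref{tau} and \eqref{Gbound}, in this region $\Gamma-\Gamma_0\in S^Y(\jr T^{-1-d-\eta_*})$. Since $\Box\Gamma=0$ and $P\fp=0$ there,
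\[
P\Phi=\big((P-\Box)\Gamma-\Gamma P1\big)+(\Gamma-\Gamma_0)P1+[P,\Gamma_0](\fp-1).
\]
The first bracket contains only derivatives of $\Gamma$. By \eqref{nf}, $[P,\Gamma_0]\in T^{-1-d-\eta_*}\jr^{-1}\Diff^1$. So Lemma \ref{l:div} and Corollary \ref{c:p} give
\[
\jr^2|Y^JP\Phi|+|Y^J(\Phi-\fp\Gamma)|\ls\jr^{1-\nu_1}T^{-1-d-\eta_*}\ls T^{-d-\eta_*-\nu_1}.
\]
On the part of $\cR_T$ in this region, $\fp-1=O(T^{-\nu_1/2})$. Thus \eqref{close} and interpolation give $|Y^J(\phi-\Phi)|\ls T^{-d-\eta-\theta/3}$ there.

Apply the near zone argument of Proposition \ref{p:sub} to $\phi-\Phi$, cut off outside the box $K(t_0,C_0R)$. The additional source $P\Phi$ has just been bounded. We obtain
\[
|Y^J(\phi-\Phi)|\ls T^{-d-\eta-\theta/4}=T^{-d-\eta_*-\theta/8}\qquad\text{for }\tau\approx T,\ r\le t/2 .
\]
This proves \eqref{asym} with $\nu=\theta/8$. It also proves \eqref{upper} in the remaining region $r\le T^{1-\theta}$.
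\end{proof}

\section{Lower bounds}\label{s:lower}

We use the standard local energy estimate for small perturbations, which follows from the multiplier argument of \cite{MS}; see also \cite{MT}. Let $n\ge3$, $a>0$ and $P=\Box+\pa_\alpha h^{\alpha\beta}\pa_\beta+V$. If $\sup\jr^a(|h|+\jr|\pa h|+\jr^2|V|)$ is sufficiently small, then, uniformly in such $P$ and in $T\ge0$,
\begin{equation}\label{small}
\|\phi\|_{LE^1(t\ge T)}\ls\|\pa\phi(T)\|_{L^2}+\|P\phi\|_{LE^*(t\ge T)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{sharp}]
We take $\phi=GF$ with $F\in C_c^\infty(\{0<t<1\})$ radial. For $t\ge1$, $\phi$ agrees with a solution of \eqref{eq} with $C_c^\infty$ data. Below, $\varepsilon_0>0$ is a small coupling constant.

(1) Let
\[
P=\Box-\varepsilon_0\,q\,\pa_t^2,\qquad q=\chi(r)\re r^z,\qquad\re z=-\kappa .
\]
The operator commutes with $\pa_t$, and $[P,\pa_i]=\varepsilon_0(\pa_iq)\pa_t^2$. So \eqref{led} follows from \eqref{small} by induction on the number of spatial derivatives. Since $P1=0$, we have $\fp=1$.

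Since $Q_0^t1=0$, the function $Q_0^t\sum_{T'\le T}\chi_{T'}$ is supported at scale $T$. The proof of \eqref{gain} shows that its pairing with $\phi$ tends to zero as $T\to\infty$. Hence $c=\iint F$, which we choose to be nonzero. By \eqref{E0},
\[
\Gamma(t,0)=\frac{c\,\varepsilon_0|\mathbb S^{n-1}|}2\sum_{i,j=0}^{d-1}c_ic_j\,\pa_t^{i+j+2}\big[(t/2)^{2+i+j-2d}q(t/2)\big]=\re\big(\Pi(z)(t/2)^{z-2d}\big)
\]
for large $t$. Here $\Pi$ is a polynomial of degree exactly $2d$, because $c_{d-1}\ne0$. Choose a nonreal $z$ with $\Pi(z)\ne0$, and apply \eqref{asym}.

(2) Choose $F$ so that the radiation field $\psi^0(u)=\lim_{r\to\infty}r^dEF(u+r,r\omega)$ is not identically zero. For $j\in\{0,1\}$, choose $W\in C_c^\infty(\R)$ with $\int W\pa_u^j\psi^0\,du\ne0$. Let
\[
P=\Box+\varepsilon_0\,\pa_t^j\,q\,\pa_t^j,\qquad q=\chi(r)\,W(t-r)\re r^z,\qquad z=j-2-\beta+i .
\]
For $j=0$ this is a potential with $\delta=\beta$. For $j=1$ it satisfies \eqref{H1} with $\sigma=\beta$, and, if $\beta>1$, it satisfies \eqref{H2} with $\sigma=\beta-1$.

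Since $q$ is supported near the cone, for $|J|\le k$ and large $T$ we have
\[
\|[P,\pa^J]\phi\|_{LE^*(t\ge T)}\le C_kT^{-\beta}\|\pa^{\le k}\phi\|_{LE^1(t\ge T)}.
\]
This is absorbed in \eqref{small} when $T=T(k)$ is large. On $[0,T]$ we use the energy estimate. Thus \eqref{led} holds.

For $j=1$ we have $\fp=1$. For $j=0$ we have $\fp-1=-\varepsilon_0E\big(q(\fp-1+\chi(2t/\jr))\big)$. Let $f$ be the source in this formula. It lies in $S^Y(\jr^{-2-\beta})$ and is supported where $u$ is bounded. Apply \eqref{cube} to its dyadic pieces. This gives
\[
|Ef(t,0)|\ls\sum_\rho\rho^{-\beta}\la t/\rho\ra^{-3/2}\longrightarrow0\qquad(t\to\infty).
\]
So $\fp(t,0)\to1$ in both cases.

Let $\psi=r^d\phi$, regarded as a function of $(u,r)$. For bounded $u$, the equation and \eqref{upper} show that $r\pa_r\pa_u\psi$ and all its $Y$-derivatives are $O(r^{-\eps})$. Integrating in $u$, we find the same for $r\pa_r\psi$. Hence $\psi$ converges to a radiation field $\psi^\infty(u)$, and the error and its $Y$-derivatives are $O(r^{-\eps})$.

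By \eqref{small}, $\|\phi-EF\|_{LE^1}\ls\varepsilon_0$. Therefore $\|\pa_u(\psi^\infty-\psi^0)\|_{L^2}\ls\varepsilon_0$, and both fields vanish for very negative $u$. So $m_\infty=\int W\pa_u^j\psi^\infty\,du$ is nonzero for small $\varepsilon_0$.

We may take $\cQ_j=\varepsilon_0q\pa_t^j$. Then $m_j$ equals $\varepsilon_0m_\infty\re r^{z-d}$ for large $r$, up to a symbol of lower order. By \eqref{conef} at $x=0$ and Lemma \ref{l:cone},
\[
\Gamma(t,0)=\varepsilon_0m_\infty\re\big(C(z)\,t^{z+1-j-d}\big)+o(t^{-d-1-\beta}).
\]
Up to a nonzero factor, $C(z)$ is the quotient of the values of Euler's gamma function at $z+d+1$ and at $z+2-j$. It is nonzero because $z$ is not real. Since $\re z+1-j-d=-d-1-\beta$, the claim follows from \eqref{asym}.
\end{proof}

\begin{thebibliography}{MTT}

\bibitem[AAG]{AAG} Y. Angelopoulos, S. Aretakis and D. Gajic, \emph{Late-time asymptotics for the wave equation on spherically symmetric, stationary spacetimes}, Adv. Math. 323 (2018).

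\bibitem[AL]{AL} M. Avellaneda and F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. 40 (1987).

\bibitem[BH]{BH} J.-F. Bony and D. H\"afner, \emph{Improved local energy decay for the wave equation on asymptotically Euclidean odd dimensional manifolds in the short range case}, arXiv:1107.5251.

\bibitem[BB]{BB} J.-M. Bouclet and N. Burq, \emph{Sharp resolvent and time-decay estimates for dispersive equations on asymptotically Euclidean backgrounds}, Duke Math. J. 170 (2021).

\bibitem[DR]{DR} M. Dafermos and I. Rodnianski, \emph{A new physical-space approach to decay for the wave equation with applications to black hole spacetimes}, XVIth International Congress on Mathematical Physics, World Scientific, 2010.

\bibitem[FR]{FR} R. Fahs and J. Royer, \emph{Local decay and asymptotic profile for the damped wave equation in the asymptotically Euclidean setting}, preprint, 2025.

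\bibitem[F]{F} F. G. Friedlander, \emph{Radiation fields and hyperbolic scattering theory}, Math. Proc. Cambridge Philos. Soc. 88 (1980).

\bibitem[GK]{GK} D. Gajic and L. Kehrberger, \emph{Linear and nonlinear late-time tails on dynamical black hole spacetimes via time integrals}, arXiv:2511.23242.

\bibitem[H1]{H0} P. Hintz, \emph{A sharp version of Price's law for wave decay on asymptotically flat spacetimes}, Comm. Math. Phys. 389 (2022).

\bibitem[H2]{H1} P. Hintz, \emph{Linear waves on asymptotically flat spacetimes. I}, arXiv:2302.14647.

\bibitem[H3]{H2} P. Hintz, \emph{(Non-)Linear waves on asymptotically flat spacetimes. II: trapping, bound states, nonlinear applications}, arXiv:2606.28008.

\bibitem[H\"o]{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem[J]{J} S. Jaffard, \emph{Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990).

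\bibitem[K]{K} Y. Kian, \emph{On the meromorphic continuation of the resolvent for the wave equation with time-periodic perturbation and applications}, arXiv:1103.2530.

\bibitem[L]{L} S.-Z. Looi, \emph{Pointwise decay for the wave equation on nonstationary spacetimes}, arXiv preprint, May 2021.

\bibitem[LO]{LO} J. Luk and S.-J. Oh, \emph{Late time tail of waves on dynamic asymptotically flat spacetimes of odd space dimensions}, arXiv:2404.02220.

\bibitem[MS]{MS} J. Metcalfe and C. D. Sogge, \emph{Long-time existence of quasilinear wave equations exterior to star-shaped obstacles via energy methods}, SIAM J. Math. Anal. 38 (2006).

\bibitem[MST]{MST} J. Metcalfe, J. Sterbenz and D. Tataru, \emph{Local energy decay for scalar fields on time dependent non-trapping backgrounds}, Amer. J. Math. 142 (2020).

\bibitem[MT]{MT} J. Metcalfe and D. Tataru, \emph{Global parametrices and dispersive estimates for variable coefficient wave equations}, Math. Ann. 353 (2012).

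\bibitem[MTT]{MTT} J. Metcalfe, D. Tataru and M. Tohaneanu, \emph{Price's law on nonstationary space-times}, Adv. Math. 230 (2012).

\bibitem[M]{M} K. Morgan, \emph{The effect of metric behavior at spatial infinity on pointwise wave decay in the asymptotically flat stationary setting}, arXiv:2006.11324.

\bibitem[MW]{MW} K. Morgan and J. Wunsch, \emph{Generalized Price's law on fractional-order asymptotically flat stationary spacetimes}, arXiv:2105.02305.

\bibitem[Mos]{Mos} G. Moschidis, \emph{The $r^p$-weighted energy method of Dafermos and Rodnianski in general asymptotically flat spacetimes and applications}, arXiv:1509.08489.

\bibitem[S]{S} V. Schlue, \emph{Decay of linear waves on higher-dimensional Schwarzschild black holes}, Anal. PDE 6 (2013).

\bibitem[T]{T} D. Tataru, \emph{Local decay of waves on asymptotically flat stationary space-times}, Amer. J. Math. 135 (2013).

\end{thebibliography}

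\end{document}
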